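\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theoremm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{problem}{Problem}

\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\HC}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Hull}{Hull}

\title[Reflexive precompact Fr\'echet--Urysohn groups]{The compactness
of reflexive precompact Fr\'echet--Urysohn groups is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

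\begin{document}

\begin{abstract}
A metrizable precompact Abelian group satisfies Pontryagin duality only
if it is compact. We prove that the same assertion for
Fr\'echet--Urysohn groups is independent of ZFC. Under $V=L$ there is a
noncompact reflexive Fr\'echet--Urysohn group in which every countable
set has compact metrizable closure; its dual is a nondiscrete reflexive
Lindel\"of $P$-group. In another model, obtained without large
cardinals, all reflexive precompact Fr\'echet--Urysohn groups are
compact and all reflexive Lindel\"of $P$-groups are discrete. We also
characterize, in ZFC, the reflexive $\omega$-narrow $P$-groups as those
which are not the union of an increasing $\omega_1$-sequence of proper
closed subgroups. Three problems of Galindo, Recoder-N\'u\~nez, and
Tkachenko are solved along the way.
\end{abstract}

\maketitle

\textit{AMS Subj. Class. (2020):}
{\small 22D35; 54H11; 54G10; 54D55; 03E35; 03E45}

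%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
Precompact groups are a natural testing ground for Pontryagin duality
outside the locally compact setting, since they have the same characters
as their compact completions. By a theorem of Au{\ss}enhofer \cite{Aub}
and Chasco \cite{Cha}, the dual of a metrizable precompact Abelian group
is discrete. Such a group is therefore reflexive only when it is
compact. Chasco and Mart\'{\i}n-Peinador \cite{ChM} asked whether
metrizability is needed here.

It is needed, as was shown in \cite{ACDT} and \cite{GM} by means of
pseudocompact groups whose compact subsets are finite. Galindo,
Recoder-N\'u\~nez, and Tkachenko \cite{GRT} then found noncompact
reflexive groups that are \emph{$\omega$-bounded}, which means that
countable sets have compact closures. Their groups are duals of
nondiscrete reflexive \emph{$P$-groups}, groups whose $G_\delta$-sets are
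open. The subject was developed further in \cite{GRT2} and \cite{GTBH}.
It is part of the problem, raised by Hofmann and Morris in
\cite[Question~3]{HM}, of recognizing the reflexive Abelian pro-Lie
groups.

In these examples metrizability fails already on countable subgroups,
and convergent sequences do not determine closures. Question~2 of
\cite{GRT} asks how nearly compact a reflexive precompact group can be.
In view of the Au{\ss}enhofer--Chasco theorem, the following is a natural
test case.

\begin{question}\label{Q:F}
Is a reflexive precompact group compact if it is Fr\'echet--Urysohn?
What if its countable subgroups are metrizable?
\end{question}

There is a matching gap on the dual side. Leptin's nonreflexive
$P$-group \cite{Lep} is Lindel\"of, while the nondiscrete reflexive
$P$-groups of \cite{GRT} have discrete subgroups of the size of the
continuum. This led to Problem~3 of \cite{GRT}, which we restate.

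\begin{question}\label{Q:L}
Is every reflexive Lindel\"of $P$-group discrete?
\end{question}

Our main purpose is to show that neither question can be decided in ZFC.
Under $V=L$ a single group and its dual answer both in the negative
(Theorem~\ref{Th:L}). In Theorem~\ref{Th:Con} we obtain a model where
both answers are positive. What connects the two questions is a
description of the reflexive $\omega$-narrow $P$-groups that does not
mention characters (Theorem~\ref{Th:Char}), together with a reduction to
inverse systems of countable groups (Theorem~\ref{Th:Equiv}). For
Fr\'echet--Urysohn groups we also use the solution of Malykhin's problem
by Hru\v{s}\'ak and Ramos-Garc\'{\i}a \cite{HR}.

The same methods solve Problems~1 and~5 of \cite{GRT} in ZFC. In
particular, reflexive $P$-groups are not stable under countable products
taken in the category of $P$-groups.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
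\section{Notation}\label{Sec:Not}
Groups are Abelian and topologies are Hausdorff. By a \emph{character} we
always mean a continuous homomorphism to the circle group $\T$. The
characters of $G$ form the group $G^\wedge$, which carries the
compact-open topology, and $G$ is \emph{reflexive} if the evaluation map
$G\to G^{\wedge\wedge}$ is a topological isomorphism. The dual of a
reflexive group is reflexive. We put
$\T_+=\{z\in\T: \operatorname{Re}z\geq 0\}$; this set contains no
nontrivial subgroup. For $C\subset G$ and $K\subset G^\wedge$ we write
\[
C^\perp=\{\chi: \chi(C)\subset\{1\}\},\quad
C^\vartriangleright=\{\chi: \chi(C)\subset\T_+\},\quad
K^\vartriangleleft=\bigcap_{\chi\in K}\chi^{-1}(\T_+).
\]

A space is \emph{Fr\'echet--Urysohn} if each point in the closure of a set
is the limit of a sequence from that set. A group is
\emph{$\omega$-narrow} if it is covered by countably many translates of
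any neighbourhood of the identity; Lindel\"of groups have this property.
We denote by $PG$ the group $G$ with the topology generated by its
$G_\delta$-sets.

A $P$-group $G$ has a base at the identity made of open subgroups
\cite[Lemma~4.4.1]{AT}. Hence its characters have open kernels, they
separate closed subgroups from points outside them, and $G$ is
$\omega$-narrow exactly when all its open subgroups have countable index.
Compact subsets of $G$ are finite, so $G^\wedge$ is a topological
subgroup of $\T^G$.

Three known facts will be used. The numbering of \cite{GRT} and
\cite{GTBH} is that of the arXiv versions.
\begin{enumerate}
\item[(F1)] A $P$-group $G$ is reflexive iff every compact subset of
$G^\wedge$ is contained in $U^\perp$ for some open subgroup $U$ of $G$
\cite[Theorem~5.4]{GRT}.
\item[(F2)] If $C$ is a compact subset of a reflexive group, then
$C^{\vartriangleright\vartriangleleft}$ is compact. Indeed, the polar of a
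neighbourhood of the identity is compact \cite[Proposition~1.5]{Ban}.
\item[(F3)] Closed metrizable subgroups of a reflexive precompact group
are compact \cite[Proposition~2.6]{GTBH}.
\end{enumerate}

An \emph{increasing} sequence of sets need not be strictly increasing. An
\emph{$\omega_1$-tree} is a tree of height $\omega_1$ with countable
levels; it is a \emph{Kurepa tree} if it has more than $\aleph_1$ cofinal
branches. We refer to \cite{Dev2} for constructibility and to
\cite{Bau,Kun} for forcing.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The results}\label{Sec:MR}
Leptin's group consists of the finitely supported elements of
$P\Z_2^{\omega_1}$, so it is exhausted by a chain of countable subgroups.
Among $\omega$-narrow $P$-groups, an exhausting chain turns out to be the
only obstacle to reflexivity (see Theorem~\ref{Th:Char}):

\begin{theoremm}\label{T1}
An $\omega$-narrow $P$-group is reflexive if and only if it is not the
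union of an increasing $\omega_1$-sequence of proper closed subgroups.
\end{theoremm}

We use this criterion to link Questions~\ref{Q:F} and~\ref{Q:L} (see
Theorem~\ref{Th:Equiv} and Corollary~\ref{Cor:Kur}):

\begin{theoremm}\label{T2}
The following statements are equivalent, and they hold if there are no
Kurepa trees.
\begin{enumerate}
\item[\rm (A)] Every reflexive $\omega$-narrow $P$-group is discrete.
\item[\rm (B)] Every reflexive precompact group whose countable subgroups
are metrizable is compact.
\end{enumerate}
\end{theoremm}

In the constructible universe both statements fail in a strong way (see
Theorem~\ref{Th:L}):

\begin{theoremm}\label{T3}
Assume $V=L$. There is a nondiscrete reflexive Lindel\"of $P$-group of
weight $\aleph_1$. Its dual is a noncompact, reflexive, $\omega$-bounded
Fr\'echet--Urysohn group all of whose compact subsets are metrizable. The
dual can be taken to be boolean, or to be connected.
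\end{theoremm}

The nonexistence of Kurepa trees requires an inaccessible cardinal. No
such cardinal is needed for (A) and (B), nor for the positive answer to
Question~\ref{Q:F} (see Theorem~\ref{Th:Con}):

\begin{theoremm}\label{T4}
If ZFC is consistent, then it is consistent with each of the following:
\begin{enumerate}
\item[\rm (a)] GCH, {\rm (A)}, and {\rm (B)} hold;
\item[\rm (b)] {\rm (A)} and {\rm (B)} hold, and every reflexive precompact
Fr\'echet--Urysohn group is compact and metrizable.
\end{enumerate}
\end{theoremm}

There are limits to how far the Fr\'echet--Urysohn property can be weakened
in (b). Recall that a \emph{$k_\R$-space} is a space on which a real
function is continuous as soon as its restrictions to compact sets are.
The next result is Proposition~\ref{Pro:k}:

\begin{theoremm}\label{T5}
Some noncompact reflexive precompact group is a $k_\R$-space. If there is
a weakly compact cardinal, then some such group is a $k$-space.
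\end{theoremm}

Finally, we answer Problem~1 of \cite{GRT} in the negative and Problem~5
in the positive (see Propositions~\ref{Pro:Prod} and~\ref{Pro:Sigma}). A
reflexive group $G$ with $PG$ nonreflexive was found earlier in
\cite{GTBH}.

\begin{theoremm}\label{T6}
{\rm (a)} There is a reflexive $P$-group $G$ such that $P(G^\omega)$ is
not reflexive.

{\rm (b)} Let $\Sigma$ be the group of countably supported elements of
$P\Z_2^{\omega_1}$. Then $\Sigma+N$ is nonreflexive for each subgroup $N$
of $P\Z_2^{\omega_1}$ with $|N|\leq\aleph_1$.
\end{theoremm}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reflexivity of $G$ and chains of closed subgroups}\label{Sec:Ch}
In this section $\kappa$ is an uncountable regular cardinal. We call a
sequence $(\chi_\alpha)_{\alpha<\kappa}$ in $G^\wedge$ \emph{null} if, for
each $x\in G$, the equality $\chi_\alpha(x)=1$ holds for all sufficiently
large $\alpha$. The first lemma is an abstract form of Leptin's argument;
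compare \cite[Section~7]{GRT}.

\begin{lemma}\label{Le:Null}
Let $G$ be a reflexive group in which intersections of fewer than $\kappa$
open sets are open. Then every null sequence
$(\chi_\alpha)_{\alpha<\kappa}$ is contained in $U^\perp$ for some open
subgroup $U$ of $G$.
\end{lemma}

\begin{proof}
Let $K$ be the closure of the sequence in $\T^G$. Every $\varphi\in K$ is a
homomorphism. If $\varphi$ is in the closure of
$\{\chi_\alpha:\alpha<\beta\}$ for some $\beta<\kappa$, then $\varphi$ is
trivial on the open subgroup $\bigcap_{\alpha<\beta}\ker\chi_\alpha$.
Otherwise $\varphi$ is in the closure of every tail of the sequence, and
so $\varphi=1$. Thus $K$ is a compact subset of $G^\wedge$, and (F1)
applies.
\end{proof}

\begin{corollary}\label{Cor:Chain}
Suppose that $G$ has a decreasing base $(U_\alpha)_{\alpha<\kappa}$ at the
identity and is the union of an increasing sequence
$(H_\alpha)_{\alpha<\kappa}$ of closed, nonopen subgroups. Then $G$ is not
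reflexive.
\end{corollary}

\begin{proof}
Intersections of fewer than $\kappa$ open subsets of $G$ are open. Pick
$x_\alpha\in U_\alpha\setminus H_\alpha$ and $\chi_\alpha\in H_\alpha^\perp$
with $\chi_\alpha(x_\alpha)\neq1$. The sequence $(\chi_\alpha)$ is null and
is contained in no $U_\beta^\perp$.
\end{proof}

\begin{lemma}\label{Le:Mon}
If $G$ is an $\omega$-narrow $P$-group, then each countable subset of
$G^\wedge$ lies in a compact metrizable subgroup.
\end{lemma}

\begin{proof}
The intersection $U$ of countably many kernels of characters is open. The
group $U^\perp$ is the dual of the countable discrete group $G/U$.
\end{proof}

For $\omega$-narrow groups there is a converse to
Corollary~\ref{Cor:Chain}, with no assumption on the base. The implication
(c)$\Rightarrow$(d) below adapts a familiar argument from the theory of
compact spaces with a small diagonal. It uses the theorem of Juh\'asz and
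Szentmikl\'ossy \cite{JS} that a compact space of uncountable tightness
contains a convergent $\omega_1$-sequence of distinct points.

\begin{theorem}\label{Th:Char}
For an $\omega$-narrow $P$-group $G$, the following are equivalent:
\begin{enumerate}
\item[\rm (a)] $G$ is reflexive;
\item[\rm (b)] $G$ is not the union of an increasing $\omega_1$-sequence of
proper closed subgroups;
\item[\rm (c)] there is no null $\omega_1$-sequence of nontrivial characters
of $G$;
\item[\rm (d)] all compact subsets of $G^\wedge$ are metrizable.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). Suppose that $(H_\alpha)_{\alpha<\omega_1}$ is a
sequence of the kind excluded in (b). Nontrivial characters
$\chi_\alpha\in H_\alpha^\perp$ form a null sequence. By
Lemma~\ref{Le:Null} they are all trivial on an open subgroup $U$. As $G/U$
is countable, $H_\alpha+U=G$ for some $\alpha$. Then $\chi_\alpha=1$, a
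contradiction.

(b)$\Rightarrow$(c). If $(\chi_\alpha)$ is a null sequence of nontrivial
characters, then the subgroups $\bigcap_{\beta\geq\alpha}\ker\chi_\beta$
violate (b).

(c)$\Rightarrow$(d). Let $K\subset G^\wedge$ be compact and nonmetrizable.
If $K$ has uncountable tightness, it contains a sequence
$(\chi_\alpha)_{\alpha<\omega_1}$ converging to a point $\chi$ distinct
from all its terms. A convergent $\omega_1$-sequence in $\T$ is eventually
constant. Hence $(\chi_\alpha\chi^{-1})$ is null, contrary to (c).

So let $K$ be countably tight. By Lemma~\ref{Le:Mon}, $K$ is not
separable. We can thus choose recursively $\chi_\alpha\in K\setminus
K_\alpha$ for $\alpha<\omega_1$, where $K_\alpha$ is the closure of
$\{\chi_\beta:\beta<\alpha\}$. The set $F=\bigcup_{\alpha<\omega_1}K_\alpha$
is closed in $K$ by countable tightness. It is compact and nonseparable,
hence nonmetrizable. Each $K_\alpha$ is compact and metrizable, so
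countably many elements of $G$ separate its points. Consequently some set
$\{x_\beta:\beta<\omega_1\}\subset G$ separates the points of $F$. No
countable set does so, and we can choose, for each $\alpha<\omega_1$,
distinct $\varphi_\alpha,\psi_\alpha\in F$ that agree on
$\{x_\beta:\beta<\alpha\}$.

Let $x\in G$. By the Stone--Weierstrass theorem, the function
$\chi\mapsto\chi(x)$ on $F$ is the uniform limit of a sequence of
polynomials in the functions $\chi\mapsto\chi(\pm x_\beta)$. Only countably
many $\beta$ occur in these polynomials, whence
$\varphi_\alpha(x)=\psi_\alpha(x)$ for all large $\alpha$. So
$(\varphi_\alpha\psi_\alpha^{-1})$ is null, again contrary to (c).

(d)$\Rightarrow$(a). A compact set $K\subset G^\wedge$ has a countable dense
subset. This subset, and hence $K$, is contained in $U^\perp$ for some open
subgroup $U$. Apply (F1).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
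\section{Precompact groups and inverse systems of countable groups}
\label{Sec:Tow}
We now translate (A) and (B) into a statement about objects of size
$\aleph_1$. A \emph{tower} is an inverse system
$\DD=(D_\alpha,p^\beta_\alpha)_{\alpha\leq\beta<\omega_1}$ of countable
groups in which $p^\beta_\alpha\colon D_\beta\to D_\alpha$ is surjective
and not injective whenever $\alpha<\beta$. Elements of its inverse limit
are called \emph{threads}. For a set $B$ of threads we put
$B(\gamma)=\{x(\gamma):x\in B\}$.

Let us say that $\DD$ is \emph{thin} if there are subgroups
$E_\gamma\subset D_\gamma$, $\gamma<\omega_1$, such that
\begin{enumerate}
\item[(i)] $E_\gamma\neq D_\gamma$ for uncountably many $\gamma$;
\item[(ii)] each thread $x$ satisfies $x(\gamma)\in E_\gamma$ for all large
$\gamma$.
\end{enumerate}

\begin{lemma}\label{Le:Count}
If $B$ is a countable group of threads of a tower, then
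$B(\gamma)\neq D_\gamma$ for all large $\gamma$.
\end{lemma}

\begin{proof}
Take $\alpha$ such that $x(\alpha)\neq0$ for all nonzero $x\in B$. If
$\gamma>\alpha$, then $p^\gamma_\alpha$ is injective on $B(\gamma)$, but not
on $D_\gamma$.
\end{proof}

\begin{lemma}\label{Le:Thin}
Suppose that the group of threads of a tower $\DD$ is the union of an
increasing sequence $(H_\alpha)_{\alpha<\omega_1}$ of subgroups, and that
for each $\alpha$ we have $H_\alpha(\gamma)\neq D_\gamma$ for all large
$\gamma$. Then $\DD$ is thin. In particular, a tower with at most
$\aleph_1$ threads is thin.
\end{lemma}

\begin{proof}
Choose strictly increasing countable ordinals $\gamma_\alpha$ with
$H_\alpha(\gamma_\alpha)\neq D_{\gamma_\alpha}$. Put
$E_{\gamma_\alpha}=H_\alpha(\gamma_\alpha)$, and $E_\gamma=D_\gamma$ for the
remaining $\gamma$. For the last assertion take the groups $H_\alpha$
countable and use Lemma~\ref{Le:Count}.
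\end{proof}

The next fact is well known.

\begin{lemma}\label{Le:Metr}
A compact group whose countable subgroups are metrizable is metrizable.
\end{lemma}

\begin{proof}
If $K$ is compact and nonmetrizable, then $K^\wedge$ has a subgroup of size
$\aleph_1$. Embed this subgroup in a divisible group of size $\aleph_1$ and
extend the embedding to $K^\wedge$. We get a quotient of $K^\wedge$ of size
$\aleph_1$, that is, a closed subgroup of $K$ of weight $\aleph_1$. Compact
groups of weight at most $2^\omega$ are separable, and a countable dense
subgroup of a nonmetrizable group is nonmetrizable.
\end{proof}

\begin{theorem}\label{Th:Equiv}
Each of the statements {\rm (A)} and {\rm (B)} is equivalent to
\begin{enumerate}
\item[\rm (C)] Every tower is thin.
\end{enumerate}
\end{theorem}

\begin{proof}
(B)$\Rightarrow$(A). Let $G$ be a reflexive $\omega$-narrow $P$-group. The
group $G^\wedge$ is reflexive and precompact, and its countable subgroups
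are metrizable by Lemma~\ref{Le:Mon}. So $G^\wedge$ is compact and
$G\cong G^{\wedge\wedge}$ is discrete.

(A)$\Rightarrow$(C). Let $X$ be the group of threads of a tower. By
Lemma~\ref{Le:Thin} we may assume that $X$ is uncountable. The subgroups
$\{x:x(\gamma)=0\}$ form a local base of a topology in which $X$ is an
$\omega$-narrow $P$-group. Being uncountable, $X$ is nondiscrete, and so it
is not reflexive. By Theorem~\ref{Th:Char}, $X$ is the union of an
increasing sequence $(H_\alpha)_{\alpha<\omega_1}$ of proper closed
subgroups. If $x\in X\setminus H_\alpha$, then $x(\gamma)\notin
H_\alpha(\gamma)$ for all large $\gamma$, because $H_\alpha$ is closed. Hence
Lemma~\ref{Le:Thin} applies.

(C)$\Rightarrow$(B). Suppose that $H$ is a noncompact reflexive precompact
group whose countable subgroups are metrizable. Separable closed subgroups
of $H$ are then metrizable, and they are compact by (F3). In particular
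they are proper. We can therefore construct a strictly increasing sequence
$(K_\gamma)_{\gamma<\omega_1}$ of compact metrizable subgroups of $H$. The
groups $D_\gamma=K_\gamma^\wedge$, with the restriction maps, form a tower.
Let the subgroups $E_\gamma$ satisfy (i) and (ii), and let $N_\gamma$ be the
annihilator of $E_\gamma$ in $K_\gamma$. By (i), uncountably many of the
groups $N_\gamma$ are nontrivial. The restrictions of a character of $H$ to
the groups $K_\gamma$ form a thread, so (ii) gives:
\begin{equation}\label{eq:van}
\text{each }\chi\in H^\wedge\text{ is trivial on }N_\gamma
\text{ for all large }\gamma.
\end{equation}

Let $C$ be the closure of $\bigcup_{\gamma}N_\gamma$ in the compact
completion of $H$. A point of $C$ that belongs to no $K_\alpha$ lies in the
closure of $\bigcup_{\gamma\geq\alpha}N_\gamma$ for every $\alpha$. By
\eqref{eq:van} all characters of the completion are trivial at such a
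point, so the point would be the identity. Thus $C$ is a compact subset of
$H$.

Let $N$ be the closed subgroup of $H$ generated by the groups $N_\gamma$. A
character in $C^\vartriangleright$ maps each $N_\gamma$ onto a subgroup
contained in $\T_+$, and hence it is trivial on $N$. Therefore $N\subset
C^{\vartriangleright\vartriangleleft}$. By (F2) the group $N$ is compact,
and by Lemma~\ref{Le:Metr} it is metrizable. It follows that countably many
characters of $H$ separate the points of $N$. Now \eqref{eq:van} shows that
$N_\gamma$ is trivial for all large $\gamma$, a contradiction.
\end{proof}

The bonding maps of a tower make the disjoint union of the sets $D_\alpha$
into an $\omega_1$-tree, whose cofinal branches are the threads. So
Lemma~\ref{Le:Thin} and Theorem~\ref{Th:Equiv} yield:

\begin{corollary}\label{Cor:Kur}
If there are no Kurepa trees, then {\rm (A)} and {\rm (B)} hold.
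\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reflexive Lindel\"of $P$-groups}\label{Sec:L}
Throughout this section we assume $V=L$, and $A$ is one of the discrete
groups $\Z$ or $\Z_n$, $n\geq2$. We shall construct a subgroup $G$ of
$PA^{\omega_1}$ which has few enough elements to be Lindel\"of and enough
elements to escape every chain of proper closed subgroups.

The use of elementary hulls follows Solovay's construction of a Kurepa
tree (see \cite{Dev2}) and Jensen's construction of one without Aronszajn
subtrees (see \cite{Dev1}). The relation between the latter trees and
Lindel\"of $P$-spaces goes back to \cite{JW}. A related example for spaces
is the perfect preimage of $\omega_1$ with a small diagonal obtained from
$\diamondsuit^+$ in \cite{DP}. What we need in addition is a group
structure and the Baire type property of Proposition~\ref{Pro:Baire}.

For $\alpha\leq\omega_1$, let $S_\alpha$ be the class of those $\beta>\alpha$
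for which $L_\beta$ is a model of $\mathrm{ZF}^-$ (that is, ZF without the
power set axiom) whose first uncountable ordinal is $\alpha$. Then
$\omega_2\in S_{\omega_1}$. If $\alpha<\omega_1$, then $S_\alpha$ is
countable, since $\alpha$ is countable in some $L_\eta$ with
$\eta<\omega_1$. For $\beta\in S_\alpha$ and $Y\subset L_\beta$, we denote by
$\Hull_\beta(Y)$ the elementary submodel of $L_\beta$ consisting of the
elements definable from parameters in $Y$.

We use the condensation lemma in the following standard form. If $M$ is a
countable elementary submodel of $L_{\omega_2}$, then $\delta=M\cap\omega_1$
is an ordinal, and the transitive collapse $\pi$ maps $M$ onto $L_\beta$ for
some $\beta\in S_\delta$. Countable elements of $M$ are subsets of $M$. The
map $\pi$ fixes the elements of $M\cap L_{\omega_1}$, and $\pi(Y)=Y\cap M$
whenever $Y\in M$ and $Y\subset L_{\omega_1}$.

Let us call a partial function from $A^{<\omega_1}$ to $A^{<\omega_1}$ a
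\emph{rule}. Given $\alpha\leq\omega_1$, $\beta\in S_\alpha$, and a rule
$\Phi\in L_\beta$, put
\[
C(\beta,\Phi)=\{\gamma<\alpha:\Hull_\beta(\gamma\cup\{\Phi\})\cap\alpha
=\gamma\}.
\]
This set is closed in $\alpha$. We define $x=x_{\beta,\Phi}\in A^\alpha$ by
recursion on $\nu<\alpha$:
\begin{equation}\label{eq:rec}
x(\nu)=\Phi(x\res\gamma)(\nu),\quad\text{where }
\gamma=\max\bigl(C(\beta,\Phi)\cap(\nu+1)\bigr).
\end{equation}
If the right-hand side is undefined for any reason, we put $x(\nu)=0$. Thus
$x$ consults the rule at each point of $C(\beta,\Phi)$, follows its advice,
and is zero elsewhere.

By recursion on $\alpha<\omega_1$, let $W_\alpha$ be the subgroup of
$A^\alpha$ generated by
\begin{enumerate}
\item[(W1)] the elements of finite support;
\item[(W2)] the elements of the groups $W_\gamma$, $\gamma<\alpha$, extended by
zeros;
\item[(W3)] the elements $x_{\beta,\Phi}$, where $\beta\in S_\alpha$ and
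$\Phi\in L_\beta$ is a rule.
\end{enumerate}
Each $W_\alpha$ is countable, and the sequence $(W_\alpha)_{\alpha<\omega_1}$
is definable in $L_{\omega_2}$ without parameters. Hence
\begin{equation}\label{eq:in}
W_\gamma\subset M\quad\text{whenever }M\prec L_{\omega_2}\text{ and }
\gamma\in M\cap\omega_1.
\end{equation}
Our group is
\[
G=\{x\in PA^{\omega_1}: x\res\alpha\in W_\alpha\text{ for all }
\alpha<\omega_1\}.
\]
Let $T=\{x\res\alpha: x\in G,\ \alpha<\omega_1\}$. The sets
$[t]=\{x\in G:t\subset x\}$, $t\in T$, form a base of $G$. So $G$ is an
$\omega$-narrow $P$-group of weight $\aleph_1$, and it is nondiscrete by
(W1). For $t\in A^\gamma$ let $t^0\in A^{\omega_1}$ be the extension of $t$
by zeros. It follows from (W2) that
\begin{equation}\label{eq:T}
t\in T\iff t\res\nu\in W_\nu\text{ for all }\nu\leq\gamma\iff t^0\in G.
\end{equation}

\begin{proposition}\label{Pro:Lin}
The group $G$ is Lindel\"of.
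\end{proposition}

\begin{proof}
Otherwise there is a set $\mathcal U\subset T$ such that
$\{[t]:t\in\mathcal U\}$ covers $G$ and has no countable subcover. Take the
$<_L$-least such set. It is definable in $L_{\omega_2}=H(\omega_2)$, so it
belongs to $M=\Hull_{\omega_2}(\emptyset)$. Let $\delta=M\cap\omega_1$ and let
$\pi\colon M\to L_\beta$ be the collapse. Note that
$\Hull_\beta(\emptyset)=L_\beta$.

We claim that $W_\delta\subset L_\beta$. Since $A^\delta\cap L_\beta$ is a
group, it is enough to consider the generators. Those of type (W1) are in
$L_\beta$, and so are those of type (W2), by \eqref{eq:in}. Let
$\beta'\in S_\delta$ and let $\Phi\in L_{\beta'}$ be a rule. We cannot have
$\beta'>\beta$. Indeed, in that case $L_{\beta'}$ would contain $L_\beta$ and
its satisfaction relation; as all elements of $L_\beta$ are definable,
$L_\beta$ and $\delta$ would be countable in $L_{\beta'}$. If $\beta'<\beta$,
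then $L_{\beta'}\in L_\beta$, and the definitions of $C(\beta',\Phi)$ and
$x_{\beta',\Phi}$ can be carried out in $L_\beta$. Finally, if
$\beta'=\beta$, then $C(\beta,\Phi)=\emptyset$ because
$\Hull_\beta(\emptyset)\supset\delta$, and so $x_{\beta,\Phi}=0$. This proves
the claim.

The map $\pi$ sends $(W_\alpha)_{\alpha<\omega_1}$ to
$(W_\alpha)_{\alpha<\delta}$ and $\mathcal U$ to $\mathcal U\cap M$. By
elementarity, every $y\in A^\delta\cap L_\beta$ with $y\res\alpha\in W_\alpha$
for all $\alpha<\delta$ extends a member of $\mathcal U\cap M$. By the claim,
this applies to $y=x\res\delta$ for each $x\in G$. Hence
$\{[t]:t\in\mathcal U\cap M\}$ is a countable subcover, a contradiction.
\end{proof}

\begin{proposition}\label{Pro:Baire}
The group $G$ is not the union of an increasing $\omega_1$-sequence of
nowhere dense sets.
\end{proposition}

\begin{proof}
Let $(F_\gamma)_{\gamma<\omega_1}$ be an increasing sequence of nowhere dense
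subsets of $G$. Choose $\Phi\colon T\to T$ such that
\[
t\subset\Phi(t)\quad\text{and}\quad[\Phi(t)]\cap F_{\dom t}=\emptyset
\qquad(t\in T).
\]
Then $\Phi$ is a rule in $L_{\omega_2}$, and $C=C(\omega_2,\Phi)$ is closed
and unbounded in $\omega_1$. For $\alpha\in C$ we write
$M_\alpha=\Hull_{\omega_2}(\alpha\cup\{\Phi\})$. Put $x=x_{\omega_2,\Phi}$. We
show by induction on $\alpha<\omega_1$ that $x\res\alpha\in W_\alpha$.

Case~1. $\alpha\in C$. Let $\pi\colon M_\alpha\to L_\beta$ be the collapse.
Then $\beta\in S_\alpha$, and $\Psi=\pi(\Phi)$ is the restriction of $\Phi$ to
$T\cap M_\alpha$. For $\gamma<\alpha$, the model
$\Hull_{\omega_2}(\gamma\cup\{\Phi\})$ is contained in $M_\alpha$, and $\pi$
maps it onto $\Hull_\beta(\gamma\cup\{\Psi\})$. Since $\pi$ fixes countable
ordinals and $\pi(\omega_1)=\alpha$, we obtain $C(\beta,\Psi)=C\cap\alpha$. By
the inductive hypothesis and \eqref{eq:in}, $x\res\gamma\in M_\alpha$ for
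all $\gamma<\alpha$, so $\Phi$ and $\Psi$ agree at these points. The recursion
\eqref{eq:rec} therefore gives $x\res\alpha=x_{\beta,\Psi}$. This element is
in $W_\alpha$ by (W3).

Case~2. $\alpha\notin C$. If $C\cap\alpha=\emptyset$, then $x\res\alpha=0$.
Otherwise $C\cap\alpha$ has a largest element $\gamma$. By the inductive
hypothesis and \eqref{eq:T}, $t=x\res\gamma$ is in $T$, and $\Phi(t)^0\in G$.
It follows from \eqref{eq:rec} that
$x\res\alpha=\Phi(t)^0\res\alpha\in W_\alpha$.

Thus $x\in G$. Let $\gamma<\gamma'$ be consecutive elements of $C$. By
\eqref{eq:in}, $x\res\gamma\in M_{\gamma'}$. So $\Phi(x\res\gamma)\in
M_{\gamma'}$, and the domain of $\Phi(x\res\gamma)$ is smaller than $\gamma'$.
Now \eqref{eq:rec} shows that $x\in[\Phi(x\res\gamma)]$, whence $x\notin
F_\gamma$. As $C$ is unbounded, $x$ belongs to none of the sets $F_\gamma$.
\end{proof}

\begin{theorem}\label{Th:L}
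Under $V=L$, the nondiscrete Lindel\"of $P$-group $G$ is reflexive. The
group $G^\wedge$ is reflexive, noncompact, $\omega$-bounded, and
Fr\'echet--Urysohn, and its compact subsets are metrizable. It is boolean if
$A=\Z_2$ and connected if $A=\Z$.
\end{theorem}

\begin{proof}
Suppose that $G$ is the union of an increasing sequence
$(H_\alpha)_{\alpha<\omega_1}$ of closed subgroups. By
Proposition~\ref{Pro:Baire}, some $H_\alpha$ is open. It has countable index,
so $H_\beta=G$ for some $\beta$. By Theorem~\ref{Th:Char}, $G$ is reflexive
and the compact subsets of $G^\wedge$ are metrizable. The group $G^\wedge$ is
reflexive as well, and it is not compact because its dual is not discrete.

Finite powers of a Lindel\"of $P$-space are Lindel\"of \cite{Nob}. By the
Arhangel'skii--Pytkeev theorem \cite[II.1.1]{Arh}, the space of continuous
complex functions on $G$ is then countably tight in the topology of
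pointwise convergence, and so is its subspace $G^\wedge$. Countable subsets
of $G^\wedge$ have compact metrizable closures by Lemma~\ref{Le:Mon}. Hence
$G^\wedge$ is $\omega$-bounded and Fr\'echet--Urysohn.

The dual of a boolean group is boolean. If $A=\Z$, then $G^\wedge$ is the
union of the duals of the discrete torsion-free groups
$\{x\res\alpha:x\in G\}$, and these duals are connected.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Non-reflexive $\omega$-narrow $P$-groups}\label{Sec:Con}
Our next task is to make all towers thin, in a way that survives the
forcing of Hru\v{s}\'ak and Ramos-Garc\'{\i}a. Let $S^2_1$ be the set of
ordinals below $\omega_2$ of cofinality $\omega_1$. We call an
\emph{admissible iteration} any finite support iteration of length
$\omega_2$ whose iterands are forced to be $\sigma$-centered and of size at
most the continuum. The main theorem of \cite{HR} is proved there in the
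following form, the iterands being Laver--Mathias--Prikry forcings.

\begin{theorem}[Hru\v{s}\'ak and Ramos-Garc\'{\i}a]\label{Th:HR}
If CH and $\diamondsuit(S^2_1)$ hold, then some admissible iteration forces
that all separable Fr\'echet--Urysohn groups are metrizable.
\end{theorem}

We also need two known branch lemmas.
\begin{enumerate}
\item[(L1)] A poset with the Knaster property adds no new cofinal branches to
an $\omega_1$-tree (see \cite{KT}).
\item[(L2)] Let $\QQ$ be ccc and $\mathbb S$ countably closed in a model $W$,
and let $g$ be $\QQ$-generic over $W$. Then forcing with $\mathbb S$ over
$W[g]$ adds no new cofinal branches to the $\omega_1$-trees of $W[g]$ (see
\cite{JSch} and \cite[Lemma~6]{Ung}).
\end{enumerate}

Let $\HC$ be the set of hereditarily countable sets. The following poset
$\PP$ is an $\omega_1$-analogue of localization forcing. A condition is a
pair $(s,B)$, where $s$ is a function on a countable ordinal, each
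$s(\gamma)$ is a countable subset of $\HC^{\gamma+1}$, and $B$ is a countable
subset of $\HC^{\omega_1}$. We write $B\res\alpha=\{z\res\alpha:z\in B\}$, and
we put $(s',B')\leq(s,B)$ if $s\subset s'$, $B\subset B'$, and
\[
B\res(\gamma+1)\subset s'(\gamma)\quad\text{for all }
\gamma\in\dom s'\setminus\dom s.
\]
A condition $(s,B)$ can be extended to any larger countable length by giving
the value $B\res(\gamma+1)$ to each new $\gamma$. Hence a generic filter yields
a function $S$ on $\omega_1$ such that, for every $z\in\HC^{\omega_1}$ in the
ground model,
\begin{equation}\label{eq:cap}
z\res(\gamma+1)\in S(\gamma)\quad\text{for all large }\gamma.
\end{equation}

The poset $\PP$ is countably closed, since the coordinatewise union of a
decreasing sequence is a lower bound. Conditions with the same first
coordinate are compatible, and under CH there are only $\aleph_1$ first
coordinates. Two compatible conditions $(s,B)$ and $(s',B')$ have the greatest
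lower bound $(s\cup s',B\cup B')$. Under CH, a countable support iteration of
posets with these three properties is countably closed and satisfies the
$\aleph_2$-chain condition \cite[Section~4]{Bau}.

Start with a model $V_0$ of GCH and iterate $\PP$ with countable supports
$\omega_2$ times. Let $V_\eta$ be the model obtained after $\eta$ steps. Then
add a Cohen subset of $\omega_2$ to $V_{\omega_2}$, with conditions of size at
most $\aleph_1$, and call the resulting model $V$. The last step forces
$\diamondsuit(S^2_1)$ and adds no subsets of $\omega_1$. By the chain condition
and the usual counting of names:
\begin{enumerate}
\item[(V1)] $V$ has the same cardinals as $V_0$ and satisfies GCH and
$\diamondsuit(S^2_1)$;
\item[(V2)] each subset of $\omega_1$ in $V$ lies in $V_\eta$ for some
$\eta<\omega_2$;
\item[(V3)] for each $\eta<\omega_2$, the model $V$ is an extension of $V_\eta$
by a countably closed poset, and it contains a filter that is generic over
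$V_\eta$ for the poset $\PP$ of $V_\eta$.
\end{enumerate}

\begin{proposition}\label{Pro:Pres}
In any extension $V^*$ of $V$ by an admissible iteration, every tower is thin.
\end{proposition}

\begin{proof}
Let $\DD=(D_\alpha,p^\beta_\alpha)$ be a tower in $V^*$. We may assume that each
$D_\alpha$ is a subset of $\omega$, so that $\DD$ is coded by a subset of
$\omega_1$. Then $\DD\in V[g]$, where $g$ is the generic filter on a proper
initial part $\QQ$ of the iteration. By CH, $\QQ$ has a dense subset of size at
most $\aleph_1$, and we may assume that its underlying set is contained in
$\omega_1$. By (V2), some model $W=V_\eta$ with $\eta<\omega_2$ contains $\QQ$ and
a name $\dot\DD$ for $\DD$. The poset $\QQ$ is ccc in $W$, the filter $g$ is
generic over $W$, and $\DD$ is a tower in $W[g]$. Restricting $\QQ$ below a
member of $g$, we may assume that $\QQ$ forces over $W$ that $\dot\DD$ is a
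tower of groups contained in $\omega$.\smallskip

\textbf{Claim 1.} Every thread of $\DD$ in $V^*$ belongs to $W[g]$.\smallskip

\textit{Proof of Claim~1.} The threads are the cofinal branches of an
$\omega_1$-tree in $W[g]$. The model $V^*$ is an extension of $V[g]$ by a finite
support iteration of $\sigma$-centered posets, which has the Knaster property.
So all threads are in $V[g]$, by (L1). By (V3), $V=W[k]$, where $k$ is generic
for a countably closed poset of $W$. The product lemma gives $V[g]=W[g][k]$
with $k$ generic over $W[g]$, and (L2) applies.\smallskip

For $h\in\HC$, let $h^g$ be the least $n\in\omega$ such that $(q,n)\in h$ for some
$q\in g$, and let $h^g=0$ if there is none. If $w$ is a sequence of elements of
$\HC$, we define $w^g$ coordinatewise. Since $\QQ$ is ccc, every function from
$\omega_1$ to $\omega$ in $W[g]$ has the form $z^g$ with $z\in\HC^{\omega_1}\cap W$.

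Call $y\in\omega^{\gamma+1}$ \emph{coherent} if $y(\beta)\in D_\beta$ and
$p^\beta_\alpha(y(\beta))=y(\alpha)$ for all $\alpha\leq\beta\leq\gamma$. For a
countable set $Z\subset\HC^{\gamma+1}$ in $W$, let $E(\gamma,Z)$ be the subgroup
of $D_\gamma$ generated by
\[
\{w^g(\gamma): w\in Z,\ w^g\text{ is coherent}\}.
\]
Let $\dot E(\gamma,Z)$ be its canonical name.\smallskip

\textbf{Claim 2.} In $W$, for each countable $B\subset\HC^{\omega_1}$ there is
$\gamma_B<\omega_1$ such that $\QQ$ forces
$\dot E(\gamma,B\res(\gamma+1))\neq\dot D_\gamma$ for all
$\gamma\geq\gamma_B$.\smallskip

\textit{Proof of Claim~2.} Let us argue in an arbitrary $\QQ$-generic extension
$W[g']$. If $z\in B$ and $z^{g'}$ is not a thread, then $z^{g'}\res(\gamma+1)$
fails to be coherent for all large $\gamma$. Since $B$ is countable, for all
large $\gamma$ the group $E(\gamma,B\res(\gamma+1))$ is generated by the values at
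$\gamma$ of those $z^{g'}$, $z\in B$, that are threads. By Lemma~\ref{Le:Count},
it is a proper subgroup from some countable ordinal on. By the countable
chain condition, the possible values of the least such ordinal are bounded in
$\omega_1$. This proves the claim.\smallskip

Let $(s,B)$ be a condition in the poset $\PP$ of $W$, and let
$\gamma\geq\max(\gamma_B,\dom s)$. As noted above, $(s,B)$ has an extension
$(s',B)$ with $s'(\gamma)=B\res(\gamma+1)$. Hence, for each $\alpha<\omega_1$, the
set
\[
\{(s,B): \QQ\text{ forces }\dot E(\gamma,s(\gamma))\neq\dot D_\gamma
\text{ for some }\gamma\in\dom s\setminus\alpha\}
\]
belongs to $W$ and is dense. Let $S\in V$ be the generic function over $W$
provided by (V3), and put $E_\gamma=E(\gamma,S(\gamma))$. By genericity,
$E_\gamma\neq D_\gamma$ for uncountably many $\gamma$. If $x$ is a thread in $V^*$,
then Claim~1 gives $x=z^g$ for some $z\in\HC^{\omega_1}\cap W$. By
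\eqref{eq:cap}, $x(\gamma)\in E_\gamma$ for all large $\gamma$. Thus $\DD$ is thin.
\end{proof}

\begin{theorem}\label{Th:Con}
The model $V$ satisfies GCH, {\rm (A)}, and {\rm (B)}. It has a ccc extension in
which {\rm (A)} and {\rm (B)} hold and every reflexive precompact
Fr\'echet--Urysohn group is compact and metrizable.
\end{theorem}

\begin{proof}
By Proposition~\ref{Pro:Pres} and Theorem~\ref{Th:Equiv}, (A) and (B) hold after
every admissible iteration over $V$. The iteration of trivial posets gives the
first assertion. For the second, use (V1) and force with the iteration of
Theorem~\ref{Th:HR}. Let $H$ be a reflexive precompact Fr\'echet--Urysohn group in
the extension. Its countable subgroups are Fr\'echet--Urysohn, hence metrizable.
So $H$ is compact by (B), and it is metrizable by Lemma~\ref{Le:Metr}.
\end{proof}

Theorems~\ref{Th:L} and~\ref{Th:Con} together give the announced conclusion.

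\begin{corollary}
If ZFC is consistent, then it decides neither Question~\ref{Q:L} nor either part
of Question~\ref{Q:F}.
\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Products and $k$-spaces}\label{Sec:Prod}
We return to ZFC and drop the requirement of $\omega$-narrowness. Let $\kappa$ be
an uncountable regular cardinal and let $A$ be $\Z$ or $\Z_2$. We denote by
$G_\kappa(A)$ the group of functions $\kappa\to A$ with finite range. The subgroups
$U_\alpha=\{x:x\res\alpha=0\}$, $\alpha<\kappa$, form a local base of a $P$-group
topology on it. Each $U_\alpha$ is generated by the characteristic functions
$1_Y$ with $Y\subset\kappa\setminus\alpha$. The proof of the next lemma is the
argument of \cite[Proposition~6.2]{GRT}, arranged so that only the coefficients
$0$ and $1$ occur.

\begin{lemma}\label{Le:Hump}
The group $G=G_\kappa(A)$ is reflexive.
\end{lemma}

\begin{proof}
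Suppose that a compact set $K\subset G^\wedge$ is contained in no $U_\alpha^\perp$.
Choose recursively $\chi_\eta\in K$ and ordinals $a_\eta<b_\eta<\kappa$, for
$\eta<\kappa$, such that $\chi_\eta\in U_{b_\eta}^\perp\setminus U_{a_\eta}^\perp$ and
$b_\zeta\leq a_\eta$ whenever $\zeta<\eta$. There are sets $Y_\eta\subset
[a_\eta,b_\eta)$ with $\chi_\eta(1_{Y_\eta})\neq1$. Passing to a subsequence of length
$\kappa$, we may assume that $|\chi_\eta(1_{Y_\eta})-1|\geq2\varepsilon$ for a fixed
$\varepsilon>0$.

Let $\rho\in K$ lie in the closure of every tail of $(\chi_\eta)$, and take $\eta_0$
with $\rho\in U_{a_{\eta_0}}^\perp$. For $\eta\geq\eta_0$ we choose recursively
$Z_\eta\in\{\emptyset,Y_\eta\}$ so that the value of $\chi_\eta$ at the characteristic
function of $\bigcup_{\eta_0\leq\zeta\leq\eta}Z_\zeta$ is at distance at least
$\varepsilon$ from $1$. This is possible, because the two choices give values at
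least $2\varepsilon$ apart. Let $x$ be the characteristic function of
$\bigcup_{\eta\geq\eta_0}Z_\eta$. Then $\rho(x)=1$, while
$|\chi_\eta(x)-1|\geq\varepsilon$ for all $\eta\geq\eta_0$. This contradicts the choice
of $\rho$, and (F1) completes the proof.
\end{proof}

\begin{proposition}\label{Pro:Prod}
There is $\kappa$ such that $P(G_\kappa(\Z)^\omega)$ is not reflexive.
\end{proposition}

\begin{proof}
Let $p$ be a free ultrafilter on $\omega$ and $\N=\{1,2,\dots\}$. The cofinality
$\kappa$ of the linearly ordered ultrapower $\N^\omega/p$ is regular and uncountable.
Let $(f_\alpha)_{\alpha<\kappa}$ represent an increasing cofinal sequence in it. The
subgroups $(U_\alpha)^\omega$ form a decreasing local base of
$\Pi=P(G_\kappa(\Z)^\omega)$. With $\|\cdot\|$ the supremum norm, put
\[
H_\alpha=\bigl\{(x_n)\in\Pi:\{n:\|x_n\|\leq mf_\alpha(n)\}\in p
\text{ for some }m\in\N\bigr\}.
\]
These subgroups increase and cover $\Pi$.

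Let $x=(x_n)\notin H_\alpha$. Take $\beta<\kappa$ such that each $x_n$ attains its norm
below $\beta$. If $y\in x+(U_\beta)^\omega$, then $\|y_n\|\geq\|x_n\|$ for all $n$, and so
$y\notin H_\alpha$. Thus $H_\alpha$ is closed. It is not open, since for each $\beta$ the
sequence $(nf_\alpha(n)1_{\{\beta\}})_{n\in\omega}$ belongs to
$(U_\beta)^\omega\setminus H_\alpha$. By Corollary~\ref{Cor:Chain}, $\Pi$ is not
reflexive.
\end{proof}

\begin{proposition}\label{Pro:Sigma}
If $N$ is a subgroup of $P\Z_2^{\omega_1}$ and $|N|\leq\aleph_1$, then $\Sigma+N$ is not
reflexive.
\end{proposition}

\begin{proof}
Write $N$ as the union of an increasing sequence $(N_\alpha)_{\alpha<\omega_1}$ of
countable subgroups, and let $\Sigma_\alpha$ be the closed subgroup of elements
supported in $\alpha$. The groups $H_\alpha=\Sigma_\alpha+N_\alpha$ increase and cover
$\Sigma+N$. Each of them is an $F_\sigma$-set in a $P$-space, so it is closed. It is not
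open, because every neighbourhood of the identity in $\Sigma$ meets uncountably many
cosets of $\Sigma_\alpha$. Apply Corollary~\ref{Cor:Chain}.
\end{proof}

\begin{proposition}\label{Pro:k}
The group $H=G_\kappa(\Z_2)^\wedge$ is reflexive, precompact, and noncompact, and it is a
$k_\R$-space. If $\kappa$ is weakly compact, then $H$ is a $k$-space.
\end{proposition}

\begin{proof}
By Lemma~\ref{Le:Hump}, $H$ is the dual of a nondiscrete reflexive $P$-group, which
gives the first three properties. It is the union of the increasing sequence of
compact subgroups $K_\alpha=U_\alpha^\perp$, and the dual of $K_\alpha$ is the discrete group
$\Z_2^\alpha$.

Let $f\colon H\to\R$ be continuous on each $K_\alpha$. Every countable subset of $H$ lies
in some $K_\alpha$, where $f$ is bounded and almost periodic. A failure of boundedness or
of almost periodicity is witnessed by a countable set, so $f$ is almost periodic on the
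abstract group $H$. By the approximation theorem for such functions, $f$ is a uniform
limit of linear combinations of homomorphisms $\psi\colon H\to\T$ that belong to the
uniformly closed complex linear span of the translates of $f$. Each such $\psi$ is
continuous on every $K_\alpha$, so it is given there by some $t_\alpha\in\Z_2^\alpha$. The
$t_\alpha$ extend one another, and $\psi$ is the evaluation at their union. Hence $\psi$ is
continuous, and so is $f$.

Now let $\kappa$ be weakly compact. Suppose that $F\subset H$ meets each $K_\alpha$ in a
closed set and that $1\notin F$. By homogeneity it suffices to find a neighbourhood of
$1$ disjoint from $F$. Let $T^n_\alpha$ be the set of $n$-tuples in $\Z_2^\alpha$ whose
annihilator in $K_\alpha$ misses $F$. For each $\alpha$, some $T^n_\alpha$ is nonempty.
Moreover, restriction maps $T^n_\beta$ into $T^n_\alpha$ when $\alpha<\beta$. Hence there is one
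$n$ such that all the sets $T^n_\alpha$ are nonempty. They are the levels of a tree of
height $\kappa$, and they have size less than $\kappa$. By weak compactness this tree has a
cofinal branch. The branch determines $n$ elements of $G_\kappa(\Z_2)$, whose annihilator
is an open subgroup of $H$ disjoint from $F$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Problem section}
The results above leave undetermined the properties that lie between being
Fr\'echet--Urysohn and being a $k_\R$-space. We could not remove the large cardinal from
Proposition~\ref{Pro:k}:

\begin{problem}
Is there, in ZFC, a noncompact reflexive precompact group that is a $k$-space?
\end{problem}

The group of Section~\ref{Sec:L} was built from the levels of $L$, and
Corollary~\ref{Cor:Kur} shows that a Kurepa tree is unavoidable. It would be of interest
to know which combinatorial principle is actually needed.

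\begin{problem}
Does $\diamondsuit^+$ imply the existence of a nondiscrete reflexive Lindel\"of $P$-group?
Does the failure of (A) imply it?
\end{problem}

Our last problem concerns the role of $\omega$-narrowness in Theorem~\ref{Th:Char}.

\begin{problem}
Let $G$ be a nonreflexive $P$-group of character $\aleph_1$. Is some open subgroup of $G$
the union of an increasing $\omega_1$-sequence of closed nonopen subgroups?
\end{problem}

\begin{thebibliography}{99}

\bibitem{ACDT} S.~Ardanza-Trevijano, M.\,J.~Chasco, X.~Dom\'{\i}nguez, and
M.\,G.~Tkachenko, \emph{Precompact noncompact reflexive Abelian groups},
Forum Math. \textbf{24} (2012), 289--302.

\bibitem{Arh} A.\,V.~Arhangel'skii, \emph{Topological Function Spaces},
Kluwer, Dordrecht, 1992.

\bibitem{AT} A.\,V.~Arhangel'skii and M.\,G.~Tkachenko, \emph{Topological
Groups and Related Structures}, Atlantis Press/World Scientific, 2008.

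\bibitem{Aub} L.~Au{\ss}enhofer, \emph{Contributions to the duality theory of
Abelian topological groups and to the theory of nuclear groups},
Dissertationes Math. \textbf{384} (1999).

\bibitem{Ban} W.~Banaszczyk, \emph{Additive Subgroups of Topological Vector
Spaces}, Lecture Notes in Math. 1466, Springer, 1991.

\bibitem{Bau} J.\,E.~Baumgartner, \emph{Iterated forcing}, in: Surveys in Set
Theory, London Math. Soc. Lecture Note Ser. 87, Cambridge Univ. Press, 1983,
1--59.

\bibitem{Cha} M.\,J.~Chasco, \emph{Pontryagin duality for metrizable groups},
Arch. Math. \textbf{70} (1998), 22--28.

\bibitem{ChM} M.\,J.~Chasco and E.~Mart\'{\i}n-Peinador, \emph{An approach to
duality on Abelian precompact groups}, J. Group Theory \textbf{11} (2008),
635--643.

\bibitem{Dev1} K.\,J.~Devlin, \emph{Order-types, trees, and a problem of
Erd\H{o}s and Hajnal}, Period. Math. Hungar. \textbf{5} (1974), 153--160.

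\bibitem{Dev2} K.\,J.~Devlin, \emph{Constructibility}, Springer, 1984.

\bibitem{DP} A.~Dow and O.~Pavlov, \emph{Perfect preimages and small diagonal},
Topology Proc. \textbf{31} (2007).

\bibitem{GM} J.~Galindo and S.~Macario, \emph{Pseudocompact group topologies
with no infinite compact subsets}, J. Pure Appl. Algebra \textbf{215} (2011),
655--663.

\bibitem{GRT} J.~Galindo, L.~Recoder-N\'u\~nez, and M.~Tkachenko,
\emph{Nondiscrete $P$-groups can be reflexive}, Topology Appl. \textbf{158}
(2011), 194--203; arXiv:1002.4730.

\bibitem{GRT2} J.~Galindo, L.~Recoder-N\'u\~nez, and M.~Tkachenko,
\emph{Reflexivity of prodiscrete topological groups}, J. Math. Anal. Appl.
\textbf{384} (2011), 320--330.

\bibitem{GTBH} J.~Galindo, M.~Tkachenko, M.~Bruguera, and C.~Hern\'andez,
\emph{Reflexivity in precompact groups and extensions}, Topology Appl.
\textbf{163} (2014), 112--127; arXiv:1204.0918.

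\bibitem{HM} K.\,H.~Hofmann and S.\,A.~Morris, \emph{Pro-Lie groups: a survey
with open problems}, Axioms \textbf{4} (2015), 294--312.

\bibitem{HR} M.~Hru\v{s}\'ak and U.\,A.~Ramos-Garc\'{\i}a, \emph{Malykhin's
problem}, Adv. Math. \textbf{262} (2014), 193--212.

\bibitem{JSch} R.\,B.~Jensen and K.~Schlechta, \emph{Results on the generic
Kurepa hypothesis}, Arch. Math. Logic \textbf{30} (1990), 13--27.

\bibitem{JS} I.~Juh\'asz and Z.~Szentmikl\'ossy, \emph{Convergent free sequences
in compact spaces}, Proc. Amer. Math. Soc. \textbf{116} (1992), 1153--1160.

\bibitem{JW} I.~Juh\'asz and W.~Weiss, \emph{On a problem of Sikorski}, Fund.
Math. \textbf{100} (1978), 223--227.

\bibitem{Kun} K.~Kunen, \emph{Set Theory. An Introduction to Independence
Proofs}, North-Holland, 1980.

\bibitem{KT} K.~Kunen and F.\,D.~Tall, \emph{Between Martin's axiom and
Souslin's hypothesis}, Fund. Math. \textbf{102} (1979), 173--181.

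\bibitem{Lep} H.~Leptin, \emph{Zur Dualit\"atstheorie projektiver Limites
abelscher Gruppen}, Abh. Math. Sem. Univ. Hamburg \textbf{19} (1955), 264--268.

\bibitem{Nob} N.~Noble, \emph{Products with closed projections. II}, Trans.
Amer. Math. Soc. \textbf{160} (1971), 169--183.

\bibitem{Ung} S.~Unger, \emph{Fragility and indestructibility of the tree
property}, Arch. Math. Logic \textbf{51} (2012), 635--645.

\end{thebibliography}

\end{document}
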